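\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Open problem}
\numberwithin{equation}{section}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\md}{\mathrm{d}}
\newcommand{\rt}{\mathrm{t}}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Ind}[1]{\mathbf{1}\{#1\}}

\title{Root finding in random nearest neighbor trees:\\
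Optimal confidence sets in high dimension via ancestral lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Points arrive uniformly at random on the $d$-dimensional torus, and each is joined to the nearest earlier point. Given the embedded tree without arrival times, how many guesses are needed to find the first point with probability $1-\eps$? Brandenberger, Marcussen, Mossel and Sudan showed that the answer has order $\log(1/\eps)/\log\log(1/\eps)$ for $d=1$. For $d\ge2$ they left a gap between this rate and $\exp(O(\log(1/\eps)/\log\log(1/\eps)))$. We close the gap in every sufficiently large fixed dimension: the answer has order $\log(1/\eps)$. The lower bound holds for all $d\ge2$, so the one-dimensional rate is attained in no other dimension. For the upper bound we apply a geometric test to the whole ancestral line of each candidate. The root always passes, and the number of vertices that pass has an exponential tail, uniformly in the size of the tree.
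\end{abstract}

\section{Introduction and main results}

The final state of a growing network retains only part of its history, and network archaeology studies how much can be recovered. The best understood task is root finding, where one seeks a small set of vertices that contains the first vertex with probability at least $1-\eps$. Bubeck, Devroye and Lugosi \cite{BDL} showed that the size of this set can be independent of the size of the network. The optimal size is $\exp(\Theta(\sqrt{\log(1/\eps)}))$ for uniform attachment trees \cite{ABFKLT,BDL} and $\eps^{-1+o(1)}$ for Barab\'asi--Albert trees \cite{BDL,CCLLR}. For networks with cycles, see \cite{BCL,DLM}.

\smallskip
Less is known when growth is driven by geometry. The basic model is the random nearest neighbor tree \cite{Steele,Aldous,BBCS,LM}, and Lichev and Mitsche \cite{LM} asked whether its root can be found. Brandenberger, Marcussen, Mossel and Sudan \cite{BMMS} proved that it can when the positions of the vertices are observed. Let $K_d(\eps)$ be the optimal size in dimension $d$, and write $L=\log(1/\eps)$. They showed that $K_1(\eps)\asymp L/\log L$, and that for fixed $d\ge2$,
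\begin{equation}\label{eq:BMMS}
 c\,\frac{L}{\log L}\ \le\ K_d(\eps)\ \le\ \exp\Big(\frac{L}{\log L}+d\log L\Big).
\end{equation}
To our knowledge these are the best published bounds. They leave open whether $K_d(\eps)$ is polylogarithmic in $1/\eps$ for any $d\ge2$.

\smallskip
\noindent\textbf{Our contribution.\ }
Our approach resembles an idea of B\"aumler, Briend and Jorritsma \cite{BBJ}, developed for estimating arrival times in random recursive trees. A statistic of one vertex is misled when that vertex stays a leaf for too long, which has only polynomially small probability. A statistic that also involves its ancestors is misled only when several such events occur together. We use a geometric test rather than subtree sizes, and iterate it all the way to the root. This gives the following.
\begin{itemize}[itemsep=0pt,leftmargin=*]
 \item[-] \emph{Upper bound.} For $d\ge d_0$, where $d_0$ is an absolute constant, the number of vertices that pass the iterated test has an exponential tail (Theorem~\ref{thm:main}). Hence $K_d(\eps)\le CL$.
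 \item[-] \emph{Lower bound.} For every $d\ge2$ we have $K_d(\eps)\ge cL$ (Proposition~\ref{prop:lower}). Thus the lower bound in \eqref{eq:BMMS} is never sharp.
\end{itemize}
Together these determine the order of $K_d(\eps)$ for all $d\ge d_0$. For $2\le d<d_0$ we improve only the lower bound, and the order remains open.

\subsection{The model: random nearest neighbor trees}

Let $\T=(\mathbb R/\mathbb Z)^d$, with Lebesgue measure $\mu$ and Euclidean torus distance $|x-y|$. We write $B(x,r)$ for the open ball, and $\omega$ for the volume of the unit ball of $\mathbb R^d$. Let $X_1,X_2,\dots$ be independent uniform points of $\T$. The tree $T_n$ has vertices $X_1,\dots,X_n$, and each $v=X_i$ with $i\ge2$ is joined to its \emph{parent} $\pa(v)$, the nearest of $X_1,\dots,X_{i-1}$. We put $r_v=|v-\pa(v)|$ and call $X_1$ the \emph{root}. The \emph{ancestral line} of $v$ is the path from the root to $v$.

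\medskip
\noindent\textbf{Embedded root finding.\ }
An \emph{estimator of size $K$} sees the unordered vertex set of $T_n$ and its undirected edges. It returns at most $K$ vertices, possibly using independent randomness. Following \cite{BMMS}, $K_d(\eps)$ is the least $K$ for which some estimator of size $K$ contains the root with probability at least $1-\eps$ in the limit inferior as $n\to\infty$. Throughout, $c$ and $C$ are positive constants that depend only on $d$ and may change between occurrences.

\subsection{Admissible vertices}

\begin{definition}[Admissible vertex]\label{def:adm}
For distinct vertices $u,v$ of $T_n$, let $u^v$ be the neighbor of $u$ on the path to $v$. We call $v$ \emph{admissible} if, for every $u\ne v$, no vertex $w\neq u$ of the path from $u$ to $v$ lies in $B(u,|u-u^v|)$. The set of admissible vertices is denoted by $\cA_n$.
\end{definition}

The set $\cA_n$ can be computed from the embedded tree with $O(n^3)$ distance comparisons. It always contains the root, because a vertex is never closer to one of its ancestors than to its parent. The observation that an edge excludes a region of space from containing the root is due to \cite{BMMS}, where it is used to pass to a subgraph of bounded degree.

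\subsection{Main results}

We begin with the limitation that applies to every estimator.

\begin{proposition}[Lower bound for arbitrary estimators]\label{prop:lower}
Let $d\ge2$. There is a constant $C$ such that for all $K\ge1$ and $n\ge CK$, every estimator of size $K$ misses the root of $T_n$ with probability at least $e^{-CK}$.
\end{proposition}

Our main theorem matches this in high dimension. We have not optimized $d_0$.

\begin{theorem}[Size of the admissible set]\label{thm:main}
Let $d\ge d_0:=30000$. There are constants $c,C>0$ such that for all $n\ge1$ and $K\ge1$,
\[
 \p\big(|\cA_n|\ge K\big)\le Ce^{-cK}.
\]
\end{theorem}

In particular, a set of bounded expected size contains the root with probability one.

\begin{corollary}[Optimal confidence sets]\label{cor:main}
For every fixed $d\ge d_0$, as $\eps\to0$,
\[
 K_d(\eps)\asymp\log(1/\eps).
\]
The upper bound holds uniformly in $n$, and the lower bound holds for every $d\ge2$.
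\end{corollary}

\begin{proof}
Return $\cA_n$ if $|\cA_n|\le K$, and any $K$ vertices otherwise. By Theorem~\ref{thm:main} the error is at most $Ce^{-cK}$. The lower bound is Proposition~\ref{prop:lower}.
\end{proof}

\noindent\textbf{Heuristics and comparison.\ }
Suppose that a vertex $v$ born at time $t$ is admissible. Had $v$ been present from the start, no vertex off its ancestral line would have attached to it before time $t$. This is a counterfactual version of staying a leaf. In high dimension its probability should be roughly $1/t$, which is not summable over the vertices. However, every ancestor of $v$ must satisfy the same condition. Two points at typical nearest neighbor distance have almost disjoint Voronoi neighborhoods when $d$ is large, so the costs of these conditions nearly multiply. This makes $\cA_n$ behave like a subcritical branching process.

For the lower bound, the first $m$ points can imitate a tree in a lattice, on which every connected order of arrival produces the same edges. On the circle such a tree is a path, and the order of arrival costs about $1/m!$. For $d\ge2$ a well-branched tree can fill a box, and the cost is only $e^{-O(m)}$.

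\subsection{Further directions}

Our proof uses $d\ge d_0$ only to estimate a single ancestral line, in Section~\ref{sec:single}. In low dimension the tests at consecutive ancestors overlap substantially, and we do not know whether admissible vertices are still subcritical.

\begin{problem}
Is $\sup_n\E|\cA_n|<\infty$, and is $K_d(\eps)\asymp\log(1/\eps)$, for every $d\ge2$?
\end{problem}

\noindent\textbf{Organisation.\ }
We prove Theorem~\ref{thm:main} in Section~\ref{sec:upper} and Proposition~\ref{prop:lower} in Section~\ref{sec:lower}. Appendix~\ref{sec:appendix} proves two auxiliary lemmas.

\section{Performance of the admissible set}\label{sec:upper}

\noindent\textbf{Outline: one line.\ }
To an ancestral line we attach a region of space-time in which an isolated arrival would contradict admissibility. The absence of such arrivals has probability exponentially small in the volume of the region. We show that this volume outweighs the number of possible lines.

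\medskip
\noindent\textbf{Outline: many lines.\ }
We bound the $p$-th moment of the number of admissible vertices by $C^pp!$. Given $p$ admissible vertices, we treat them in turn and keep only the final part of each line, where it is far from everything kept before. The regions attached to these parts are disjoint, so their costs multiply. It remains to count the places where a new part can start. The scheme is in the spirit of the tree-graph bounds of Aizenman and Newman \cite{AN}.

\subsection{Preliminaries}

We generate the points by a Poisson process $\Pi$ of unit intensity on $\T\times(0,\infty)$, and write $t_v$ for the birth time of $v$. Then $T_n$ is formed by the first $n$ points. The space-time volume of a set $Q$ is $|Q|$, and $\log^+x=\max(\log x,0)$.

Let $\cA$ be the set of vertices of the infinite tree whose ancestral line $z_0,\dots,z_m$ satisfies:
\begin{enumerate}[label=(A\arabic*),itemsep=0pt]
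 \item\label{A1} if $u$ is born before $z_j$ and is not an ancestor of $z_j$, then $|u-z_j|\ge r_u$;
 \item\label{A2} if $i<j$, then $|z_i-z_j|\ge r_{z_{i+1}}$.
\end{enumerate}

\begin{lemma}\label{lem:inclusion}
For every $n$ we have $\cA_n\subseteq\cA$.
\end{lemma}

\begin{proof}
Let $v=z_m\in\cA_n$. A vertex $u$ as in \ref{A1} is off the line, so $u^v=\pa(u)$. The path from $u$ to $v$ joins the line at an ancestor of $u$. This ancestor is older than $z_j$, so the path contains $z_j$, and \ref{A1} follows. For \ref{A2}, take $u=z_i$, for which $u^v=z_{i+1}$.
\end{proof}

The natural length at time $t$ is $\rho(t)=(3\omega t)^{-1/d}$, the radius of a Euclidean ball of volume $1/(3t)$. A point $(u,t)$ of $\Pi$ is \emph{isolated} if no earlier point of $\Pi$ lies in $B(u,\rho(t))$. The next two lemmas are proved in Appendix~\ref{sec:appendix}.

\begin{lemma}[Isolated arrivals]\label{lem:isolated}
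Let $Q$ be a bounded measurable set of pairs $(u,t)$ with $\rho(t)<1/2$. Then
\[
 \p(Q\text{ contains no isolated point of }\Pi)\le e^{-|Q|/4}.
\]
\end{lemma}

\begin{lemma}[Long edges]\label{lem:long}
The following holds if $M$ is large enough in terms of $d$. Consider finitely many points $y$ with distinct times $t_y$ and radii $r_y\le\sqrt d$. Suppose that $a_y:=\omega t_yr_y^d\ge M$, and that $|y-w|\ge r_y$ whenever $t_w<t_y$. Then
\[
 \Big|\bigcup_yB(y,r_y)\times(0,t_y)\Big|\ge\sum_y\sqrt{a_y}.
\]
\end{lemma}

Fix such an $M\ge3$ with $\int_M^\infty3ae^{-\sqrt a/3}\,\md a\le1$, and set
\[
 \kappa=(3M)^{1/d},\qquad R=3\kappa,\qquad \lambda=\min\{1/576,\,1/\log M\}.
\]
Fix $s_*$ with $10R\rho(s_*/2)<1/4$, so that the geometry is Euclidean on the scales used below. Let $\G=\{s_*e^m:m=0,1,\dots\}$.

\subsection{A single ancestral line}\label{sec:single}

A \emph{segment} $P$ consists of points $y_0,\dots,y_k$ with times $t_0<\dots<t_k$, where $k\ge0$, such that with $r_j=|y_j-y_{j-1}|$,
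\begin{equation}\label{eq:segment}
 |y_i-y_j|\ge\max(r_j,r_{i+1})\qquad(0\le i<j\le k).
\end{equation}
By the nearest neighbor rule and \ref{A2}, consecutive ancestors of a vertex of $\cA$ form a segment.

For $1\le j\le k$ put $a_j=\omega t_jr_j^d$. Edge $j$ is \emph{long} if $a_j>M$, that is, if $r_j>\kappa\rho(t_j)$. Otherwise it is \emph{ordinary}. Let $W_j$ be the union of the balls $B(y_i,r_i)$ over the ordinary edges $i>j$, and define
\[
 w_j=\begin{cases}
 \exp\big(-t_j\,\mu(B(y_j,r_j)\setminus W_j)/6\big)&\text{if edge $j$ is ordinary},\\
 \exp(-\sqrt{a_j}/3)&\text{if edge $j$ is long}.
 \end{cases}
\]
Let $\tau\ge\max(s_*,t_0)$, with $\tau<t_1$ if $k\ge1$. The \emph{test region} of the segment is
\begin{equation}\label{eq:test}
 Q(P,\tau)=\Big\{(u,t):\ \tau<t<t_k,\ \ \min_{j:\,t_j>t}|u-y_j|<\rho(t)\wedge\min_{j:\,t_j<t}|u-y_j|\Big\}.
\end{equation}
For $k\ge1$ we put $T=\log(t_k/\tau)$ and $Y=k+T+\sum_{j=1}^k|\log a_j|$. For $k=0$ we put $T=Y=0$.

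Let $b=6000$ and $q=(15/16)^{d/2}$. The assumption $d\ge d_0$ gives
\begin{equation}\label{eq:dlarge}
 12(b+2)(b+d)q\le1\qquad\text{and}\qquad 2e^{3b/2}2^{-d/2}\le1.
\end{equation}
The role of $q$ is as follows. Two balls of radius $\rho$ whose centers are at distance at least $\rho/2$ intersect inside a ball of radius $\rho\sqrt{15/16}$. So they share at most a fraction $q$ of their volume.

\begin{lemma}[Volume of the test region]\label{lem:volume}
Let $m$ be the number of intervals $(\tau e^i,\tau e^{i+1}]$, with $i\ge b$ an integer, that contain one of $t_1,\dots,t_k$. Then
\[
 |Q(P,\tau)|\ge\frac T{24}+\frac{bm}8-\sum_{j=1}^k\xi(a_j),\qquad
 \xi(a):=\frac{1+\log^+(1/a)}{12}+b\,\Ind{a<e^b2^{-d}}.
\]
\end{lemma}

\begin{proof}
Write $\ell_j=\log^+(1/a_j)$, and let $Q_t$ be the section of $Q(P,\tau)$ at time $t$. We measure sets of times with $\md t/t$. Let $n(t)$ be the number of $i\ge1$ with $t_i\le te^b$ and $r_i<2\rho(t)$, and call $t$ \emph{crowded} if $qn(t)>1/4$. Index $i$ is counted only when $t_ie^{-b}\le t<2^dt_i/a_i$. Hence the measure $Z$ of the crowded times satisfies
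\begin{equation}\label{eq:crowded}
 Z\le4q\sum_{i=1}^k(b+d+\ell_i).
\end{equation}
We derive two lower bounds and average them.

\smallskip
\noindent\emph{Testing the next vertex.\ }
Call $t$ \emph{blocked} if $t_i<t$ and $r_i<\rho(t)/2$ for some $i\ge1$. This forces $t_i<t<t_i/a_i$, so the blocked times have measure at most $\sum_i\ell_i$.

Let $t\in(t_{j-1}\vee\tau,t_j)$ be neither crowded nor blocked. At least half of $B(y_j,\rho(t))$ is closer to $y_j$ than to $y_{j-1}$. From this part remove the balls $B(y_i,\rho(t))$ with $i\le j-2$. What remains lies in $Q_t$. By \eqref{eq:segment} we have $|y_i-y_j|\ge r_{i+1}\ge\rho(t)/2$, and the $i$-th ball meets $B(y_j,\rho(t))$ only if $i+1$ is counted in $n(t)$. So we remove a fraction at most $qn(t)\le1/4$ of $B(y_j,\rho(t))$, and $\mu(Q_t)\ge1/(12t)$. Therefore
\begin{equation}\label{eq:first}
 |Q(P,\tau)|\ge\frac1{12}\Big(T-\sum_i\ell_i-Z\Big).
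\end{equation}

\noindent\emph{Testing several vertices at once.\ }
Choose one index $j$ from each of the $m$ intervals, and discard it if $a_j<e^b2^{-d}$. Call a remaining index \emph{active} at the times $t\in[t_je^{-b},t_j)$. These times exceed $\tau$ and satisfy $r_j\ge\rho(t)/2$. For the indices active at time $t$, the sets
\[
 B(y_j,\rho(t))\setminus\bigcup_{i<j}B(y_i,\rho(t))
\]
are disjoint subsets of $Q_t$. Here $|y_i-y_j|\ge r_j\ge\rho(t)/2$, and again the $i$-th ball matters only if $i+1$ is counted in $n(t)$. If $t$ is not crowded, each of these sets thus has volume at least $1/(4t)$. At most $b+1$ indices are active at once, so
\begin{equation}\label{eq:second}
 |Q(P,\tau)|\ge\frac14\Big(bm-b\sum_j\Ind{a_j<e^b2^{-d}}-(b+1)Z\Big).
\end{equation}

In the average of \eqref{eq:first} and \eqref{eq:second}, the loss due to $Z$ is at most $(b+2)Z/8$. By \eqref{eq:crowded} and \eqref{eq:dlarge}, this is at most $\sum_j(1+\ell_j)/24$. The lemma follows.
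\end{proof}

\begin{lemma}[Total weight of one line]\label{lem:single}
Uniformly in $\tau\ge s_*$ and in the position of the endpoint $y_k$,
\[
 \sum_{k\ge0}(k+1)\int_{\tau<t_1<\dots<t_k}\int_{\T^k}
 \Ind{\eqref{eq:segment}}\;e^{\lambda Y-|Q(P,\tau)|/12}\prod_{j=1}^kw_j\;
 \md y_0\cdots\md y_{k-1}\,\md t_1\cdots\md t_k\le C.
\]
\end{lemma}

\begin{proof}
Put $\varphi(a)=2\exp\big(\lambda(1+|\log a|)+\xi(a)/12\big)$. By Lemma~\ref{lem:volume}, and since $k+1\le2^k$ and $\lambda\le1/576$, the integrand times $k+1$ is at most
\[
 e^{-T/576-bm/96}\prod_{j=1}^k\varphi(a_j)\,w_j\,\Ind{y_{j-1}\notin W_j}.
\]
The indicators come from \eqref{eq:segment}. The $j$-th factor depends only on $y_{j-1},\dots,y_k$ and the times, so we may integrate over $y_0,y_1,\dots$ in this order.

As $y_{j-1}$ ranges over $\T$, the image of $\mu$ under $a_j$ has density at most $1/t_j$. As $y_{j-1}$ ranges over $\T\setminus W_j$, the image of $\mu$ under $\mu(B(y_j,r_j)\setminus W_j)$ is Lebesgue measure on an interval starting at $0$. Splitting into $a_j<1$, $1\le a_j\le M$ and $a_j>M$, we find that the integral of the $j$-th factor is at most
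\[
 \frac1{t_j}\Big(\int_0^1\varphi(a)\,\md a+6\sup_{1\le a\le M}\varphi(a)+\int_M^\infty\varphi(a)e^{-\sqrt a/3}\,\md a\Big).
\]
For $a<1$ we have $\varphi(a)\le3a^{-1/2}(1+e^b\Ind{a<e^b2^{-d}})$, so the first term in the bracket is at most $9$ by \eqref{eq:dlarge}. We also have $\varphi\le6$ on $[1,M]$, and $\varphi(a)\le3a$ for $a>M$. Hence the bracket is at most $50$.

It remains to integrate $e^{-T/576-bm/96}\prod_j(50\,\md t_j/t_j)$. Suppose that $N-1<T\le N$ for an integer $N\geq1$, and sum over the number of times in each of the $N$ intervals $(\tau e^i,\tau e^{i+1}]$. The contribution is at most
\[
 e^{-(N-1)/576}\,e^{50b}\,\big(1+e^{50-b/96}\big)^N.
\]
This is summable in $N$, because $e^{50-b/96}=e^{-12.5}<1/576$.
\end{proof}

\subsection{Selecting well-separated segments}\label{sec:select}

\begin{lemma}[Selection]\label{lem:select}
Let $S$ be a finite set of vertices and let $v\in\cA\setminus S$. There are a final segment $P=(y_0,\dots,y_k=v)$ of the ancestral line of $v$ and a \emph{starting time} $s\in\G$ such that:
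\begin{enumerate}[label=(\alph*),itemsep=0pt]
 \item $s$ is the least element of $\G$ with $\dist(P,S)\ge R\rho(s)$, where $\dist(P,\emptyset)=\infty$;
 \item $y_1,\dots,y_k$ are born after time $s$;
 \item if $t_0\ge e2^ds$, then no vertex born before $y_0$ lies in $B(y_0,R\rho(s)/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z_0,\dots,z_m$ be the ancestral line of $v$. Let $s_j$ be the least $s\in\G$ such that $\{z_j,\dots,z_m\}$ is at distance at least $R\rho(s)$ from $S$, with $s_j=\infty$ if there is none. Take the least $j$ such that $s_j<\infty$ and either $j=m$ or $z_{j+1}$ is born after $s_j$. Such a $j$ exists, since $j=m$ qualifies. Put $P=(z_j,\dots,z_m)$ and $s=s_j$. Then (a) and (b) hold.

Suppose that $t_0\ge e2^ds$. If $j=0$, then $y_0$ is the root and (c) is trivial. Otherwise, minimality gives $s_{j-1}\ge t_0>s_*$, so one of $z_{j-1},\dots,z_m$ is within distance $R\rho(t_0/e)\le R\rho(s)/2$ of $S$. By (a) it must be $z_{j-1}=\pa(y_0)$. Hence $r_{y_0}\ge R\rho(s)/2$, which gives (c).
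\end{proof}

Given $v_1,\dots,v_p\in\cA$, we build sets $\emptyset=S_0\subseteq S_1\subseteq\dots\subseteq S_p$ of \emph{selected} vertices. If $v_i\in S_{i-1}$, step $i$ is a \emph{repetition} and $S_i=S_{i-1}$. Otherwise we obtain $S_i$ by adding the segment constructed in Lemma~\ref{lem:select} for $v_i$ and $S=S_{i-1}$. We attach the following data to this segment.

\medskip
\noindent\emph{Late starts.\ }
Put $\tau=\max(s,t_0)$. If $t_0\ge e2^ds$, call the segment \emph{late} and set
\[
 r_0=R\rho(s)/2,\qquad a_0=\omega t_0r_0^d\ge\max(M,t_0/s),\qquad w_0=e^{-\sqrt{a_0}/3}.
\]
Otherwise set $w_0=1$.

\smallskip
\noindent\emph{Heights.\ }
Let $\theta(r)=3^{d-1}/(\omega r^d)$ be the time $t$ at which $3\rho(t)=r$, with $\theta(0)=\infty$. Put $h(y_0)=\tau$, and $h(y_j)=\max(t_j,\theta(r_j))$ for $j\ge1$. Heights are never changed afterwards. For $z\in S$ define
\[
 H(z)=\max_{w\in S}\,\min\big\{h(w),\theta(|z-w|)\big\}\ \ge\ h(z).
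\]

\smallskip
\noindent\emph{Anchors.\ }
If $s>s_*$, choose $y\in P$ and $z\in S$ with $|y-z|=\dist(P,S)$. We call $z$ the \emph{anchor}. By (a),
\begin{equation}\label{eq:anchor}
 |y-z|<eR\rho(s).
\end{equation}

\begin{lemma}\label{lem:H}
Let $z\in S$. There is $w\in S$ with $h(w)\ge H(z)$ and $|z-w|\le3\rho(H(z))$. If $t>H(z)$, then $z$ is born before $t$ and no other point of $S$ is within distance $3\rho(t)$ of $z$.
\end{lemma}

\begin{proof}
The first claim restates the definition, and $z$ is born no later than $h(z)$. Suppose that $w\ne z$ and $|z-w|\le3\rho(t)$. If the two points belong to one segment, the younger one has $r_j\le3\rho(t)$ by \eqref{eq:segment}, so its height is at least $t$. Otherwise, (a) shows that the segment selected later has starting time at least $t$, and so all its heights are at least $t$. In both cases $\max(h(z),h(w))\ge t$, which gives $H(z)\ge t$.
\end{proof}

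A segment may start near an anchor that has stood alone for a long time. The following region pays for that time. For a small constant $\eta\in(0,1)$, let
\[
 Q^\uparrow=\big\{(u,t):\ H(z)<t<\eta s,\ \ |y-z|<|u-z|<\rho(t),\ \ |u-y|<|u-z|\big\},
\]
and let $Q^\uparrow=\emptyset$ if there is no anchor. By \eqref{eq:anchor}, we can fix $\eta$ so small that for $H(z)<t<\eta s$ we have $|y-z|\le\rho(t)$, and the section of $Q^\uparrow$ fills at least a quarter of $B(z,\rho(t))$. Then $|Q^\uparrow|\ge\frac1{12}\log^+(\eta s/H(z))$.

We define the \emph{weight} of the step by
\begin{equation}\label{eq:weight}
 \cW=\max\Big(1,\frac s{t_0}\Big)^{1/36}\,\min\Big(1,\frac{H(z)}{\eta s}\Big)^{1/144}\,e^{-|Q(P,\tau)|/12}\prod_{j=0}^kw_j,
\end{equation}
omitting the second factor if there is no anchor. A repetition has weight $1$.

\begin{lemma}[The costs multiply]\label{lem:product}
Fix the outcome of $p$ steps, including the positions and times of the selected points, and add these points to $\Pi$. The probability that $v_1,\dots,v_p$ belong to $\cA$ and produce this outcome is at most $\prod_{i=1}^p\cW_i$.
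\end{lemma}

\begin{proof}
We may assume that the selected points satisfy \eqref{eq:segment} and (a)--(c), and that none of them lies in the ball $B(y_j,r_j)$ of a younger selected point. Otherwise the probability is zero. We exhibit three events for $\Pi$ that must all occur.

\smallskip
\noindent\emph{Ordinary edges.\ }
The process $\Pi$ avoids the cylinder $B(y_j,r_j)\times(s/2,t_j)$ of every ordinary edge. Within one segment, these cylinders cover a volume
\[
 \sum_j(t_j-s/2)\,\mu\big(B(y_j,r_j)\setminus W_j\big)\ge\frac12\sum_jt_j\,\mu\big(B(y_j,r_j)\setminus W_j\big),
\]
where $j$ runs over the ordinary edges.

Cylinders of different segments are disjoint. Indeed, let $s$ be the starting time of the segment selected later. Its radii are at most $\kappa\rho(s)$. A cylinder of the other segment that extends beyond time $s/2$ has radius at most $2\kappa\rho(s)$. The centers are at distance at least $3\kappa\rho(s)$.

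Thus this event has probability at most $\prod w_j^3$, the product being over all ordinary edges.

\smallskip
\noindent\emph{Long edges and late starts.\ }
The process $\Pi$ avoids $B(y_j,r_j)\times(0,t_j)$ for every long edge, and also for $j=0$ in every late segment. By Lemma~\ref{lem:long}, this has probability at most $\prod w_j^3$, the product being over these indices.

\smallskip
\noindent\emph{Test regions.\ }
We first check that the regions $Q(P,\tau)$ and $Q^\uparrow$ of all the segments are disjoint. At time $t$, the regions of steps $1,\dots,i-1$ lie within distance $\rho(t)$ of $S=S_{i-1}$. The region $Q(P,\tau)$ of step $i$ has $t>s$ and lies within $\rho(t)$ of $P$, so it misses them by (a).

The region $Q^\uparrow$ of step $i$ has $t<s$, so it misses $Q(P,\tau)$. It lies within $\rho(t)$ of the anchor $z$, at times $t>H(z)$. At such a time, each point of an earlier region is within $\rho(t)$ of some $z'\in S$ which either is born after $t$ or has another point of $S$ within distance $\rho(t)$. By Lemma~\ref{lem:H}, $z'\ne z$ and $|z-z'|>3\rho(t)$. This proves disjointness.

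Let $Q$ be the union of all these regions, after removing for each segment the set
\[
 D=\{(u,t):\ \max(t_0,s_*)<t<s,\ |u-y_0|<\rho(t)\},\qquad |D|\le\tfrac13\log^+(s/t_0).
\]
We claim that $Q$ contains no isolated point of $\Pi$. Suppose that $(u,t)$ is one, and that it lies in a region of step $i$.

No point of $\Pi$ born before $t$ lies in $B(u,\rho(t))$. Nor does any point born before $t$ that is selected at a later step. To see this, let $s'$ be the starting time of that step. If $t\ge s'$, use (a) and $\dist(u,S_i)<\rho(t)$. If $t<s'$, then by (b) the point in question is the first point of its segment, and it is excluded by the removal of $D$.

\emph{Case 1: $(u,t)\in Q(P,\tau)$.} By (a), no point of $S_{i-1}$ lies in $B(u,\rho(t))$. By \eqref{eq:test}, some $y_j$ born after $t$ is therefore closer to $u$ than every vertex born before $t$. That is, $|u-y_j|<r_u$. By \ref{A1}, $u$ is an ancestor of $y_j$. This is impossible, since $u$ is not selected, whereas all ancestors of $y_j$ born after $\tau$ belong to $P$.

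\emph{Case 2: $(u,t)\in Q^\uparrow$.} By Lemma~\ref{lem:H}, the anchor $z$ is born before $t$ and is the only point of $S_{i-1}$ in $B(u,\rho(t))$. By (b) and the removal of $D$, no point of $P$ born before $t$ lies in this ball. Hence $\pa(u)=z$, and $y$, which lies in the ball, is born after $u$. Since $|u-y|<|u-z|=r_u$, condition \ref{A1} makes $u$ an ancestor of $y$. Then \ref{A2} gives $|z-y|\ge r_u$, contradicting the definition of $Q^\uparrow$.

This proves the claim. By Lemma~\ref{lem:isolated}, the third event has probability at most $e^{-|Q|/4}$, where
\[
 |Q|\ge\sum_{\text{segments}}\big(|Q(P,\tau)|+|Q^\uparrow|-|D|\big).
\]
The probability that all three events occur is at most the geometric mean of the three bounds. This is at most $\prod_i\cW_i$.
\end{proof}

\subsection{Counting the places where a segment can start}

On $\T\times\G$ let $\nu$ be the measure that equals $t\mu$ on the layer $\T\times\{t\}$. Define
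\[
 \cC(y,h)=\{(x,t)\in\T\times\G:\ t\le h,\ |x-y|<4R\rho(t)\},\qquad
 \|S\|=1+|S|+\nu\Big(\bigcup_{y\in S}\cC(y,h(y))\Big).
\]
The size $\|S\|$ will bound the number of places available to the next segment.

\begin{lemma}[Growth of the size]\label{lem:growth}
There is a constant $C_1$ such that adding a segment $P$ to $S$ increases $\|S\|$ by at most $C_1X$, where
\[
 X=1+Y+\log(\tau/s)+\log^+(s/H(z)).
\]
The last term is omitted if there is no anchor.
\end{lemma}

\begin{proof}
Each layer of a set $\cC(y,h)$ has measure at most $C$. Moving $y$ by a distance $r$ changes the layer at time $t$ by a set of measure at most $C\min(1,rt^{1/d})$. Summing over $\G$ gives
\begin{equation}\label{eq:cones}
 \nu\big(\cC(y,h)\setminus\cC(y',h')\big)\le C\big(1+\log^+(h/h')+\log^+(h|y-y'|^d)\big).
\end{equation}
Write $h_j=h(y_j)$ and $\cC_j=\cC(y_j,h_j)$. We have $h_0=\tau$. For $j\ge1$ we have $0\le\log(h_j/t_j)\le C+|\log a_j|$ and $t_jr_j^d=a_j/\omega$. Hence \eqref{eq:cones} yields
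\[
 \sum_{j=1}^k\nu(\cC_j\,\triangle\,\cC_{j-1})\le CY,\qquad\text{and also}\qquad \max_j\log(h_j/s)\le CX.
\]
It thus suffices to show that one of the sets $\cC_j$ adds at most $CX$.

If $s=s_*$, then $\nu(\cC_0)\le C(1+\log(\tau/s))$. Otherwise, take the pair $y,z$ from \eqref{eq:anchor}, for which $|y-z|^d\le C/s$, and take $w\in S$ from Lemma~\ref{lem:H}. By \eqref{eq:cones},
\[
 \nu\big(\cC(y,h(y))\setminus\cC(z,H(z))\big)\le CX\qquad\text{and}\qquad
 \nu\big(\cC(z,H(z))\setminus\cC(w,h(w))\big)\le C.\qedhere
\]
\end{proof}

Given $S$, we write $\int(\cdot)$ for the sum over all possible next steps. It consists of a sum over the $|S|$ repetitions, together with a sum over $k$ and an integral over the positions and times of a segment satisfying (a) and (b). Let $S'$ be the resulting set, and put $\gamma=\lambda/C_1$.

\begin{lemma}[One step]\label{lem:step}
There is a constant $C_2$ such that for every $S$,
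\[
 \int\cW\,e^{\gamma(\|S'\|-\|S\|)}\le C_2\|S\|.
\]
\end{lemma}

\begin{proof}
Repetitions contribute $|S|$. For a segment, Lemma~\ref{lem:growth} bounds the exponential by $e^{\lambda X}$. Put $G_{s_*}\equiv1$, and for $s\in\G\setminus\{s_*\}$ put
\[
 G_s(x)=\max\Big\{\min\big(1,H(z)/s\big)^{1/288}:\ z\in S,\ |x-z|<eR\rho(s)\Big\},
\]
with $\max\emptyset=0$. Since $\lambda\le1/288$, we see from \eqref{eq:anchor} and \eqref{eq:weight} that a segment with starting time $s$ satisfies
\[
 \cW e^{\lambda X}\le C\,\Big[\sum_{l=0}^kG_s(y_l)\Big]
 \Big[\max(1,s/t_0)^{1/36}(\tau/s)^\lambda w_0\Big]
 \Big[e^{\lambda Y-|Q(P,\tau)|/12}\prod_{j=1}^kw_j\Big].
\]
Fix $s$ and drop the constraint (a).

The last two brackets are invariant under translations of the segment, and integrating the first over translations gives $(k+1)\int G_s\,\md\mu$. By Lemma~\ref{lem:single}, summing $k+1$ times the last bracket over $k$, the shape of the segment and $t_1,\dots,t_k$ gives at most $C$. The integral of the middle bracket over $t_0\in(0,\infty)$ is at most $Cs$, because $w_0\le e^{-\sqrt{t_0/s}/3}$ when $t_0\ge e2^ds$. So segments contribute at most
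\[
 C\sum_{s\in\G}s\int G_s\,\md\mu.
\]

The term $s=s_*$ is a constant. For the other terms, consider the point $z$ that attains the maximum in $G_s(x)$. If $s\le H(z)$, then the point $w$ from Lemma~\ref{lem:H} satisfies $h(w)\ge s$ and $|x-w|<(eR+3)\rho(s)\le4R\rho(s)$. Thus $(x,s)\in\cC(w,h(w))$, and these pairs contribute at most $\|S\|$ to the sum. The pairs with $s>H(z)$ contribute at most
\[
 C\sum_{z\in S}\ \sum_{s\in\G:\,s>H(z)}(H(z)/s)^{1/288}\le C|S|.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
We use the multivariate Mecke formula \cite[Chapter 4]{LP}. It states that for measurable $f\ge0$, the expected sum of $f(x_1,\dots,x_N,\Pi)$ over ordered tuples of distinct points of $\Pi$ equals
\[
 \int\E f\big(x_1,\dots,x_N,\Pi\cup\{x_1,\dots,x_N\}\big)\,\md x_1\cdots\md x_N.
\]
A tuple $(v_1,\dots,v_p)\in\cA^p$ can be read off from the outcome of its $p$ steps, and different segments are disjoint. So the Mecke formula and Lemma~\ref{lem:product} give
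\[
 \E|\cA|^p\le\int\cdots\int\prod_{i=1}^p\cW_i.
\]
Applying Lemma~\ref{lem:step} to steps $p,p-1,\dots,1$, and using $\|S_0\|=1$, we get
\[
 \int\cdots\int\Big(\prod_{i=1}^p\frac{\cW_i}{C_2\|S_{i-1}\|}\Big)\,e^{\gamma(\|S_p\|-1)}\le1.
\]
On the other hand, $\prod_{i=1}^p\|S_{i-1}\|\le\|S_p\|^p\le p!\,\gamma^{-p}e^{\gamma\|S_p\|}$. Combining these bounds,
\[
 \E|\cA|^p\le e^\gamma\,p!\,(C_2/\gamma)^p\qquad(p\ge1).
\]
Hence $\E e^{c|\cA|}<\infty$ for $c=\gamma/(2C_2)$. Markov's inequality and Lemma~\ref{lem:inclusion} finish the proof.
\end{proof}

\section{Lower bounds on the performance of arbitrary estimators}\label{sec:lower}

We construct a configuration of the first $m$ points in which every one of them is a plausible root. Call an ordering of the vertices of a tree \emph{connected} if each initial part induces a connected subgraph. By the hook length formula for trees \cite[Section 5.1.4, Exercise 20]{Knuth}, a tree $\rt$ with $m$ vertices has
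\begin{equation}\label{eq:hook}
 m!\Big/\prod_{u\in\rt}|(\rt,v)_{u\downarrow}|
\end{equation}
connected orderings that start at $v$. Here $(\rt,v)_{u\downarrow}$ is the subtree of $u$ when $\rt$ is rooted at $v$.

\begin{lemma}\label{lem:lattice}
Let $d\ge2$ and $N=2^h$ with $h\ge1$. The grid $\{0,\dots,2N-2\}^d$ has an induced subgraph $\rt$ that is a tree with $m=2N^d-1$ vertices, and in which every vertex starts at least $m!\,e^{-Cm}$ connected orderings.
\end{lemma}

\begin{proof}
We first build a spanning tree of $\{0,\dots,N-1\}^d$ rooted at $0$. The \emph{valuation} of a coordinate is the largest $j\le h$ such that $2^j$ divides it. The parent of $x\ne0$ is obtained by subtracting $1$ from the first coordinate of smallest valuation. The \emph{level} of $x$ is the second smallest of its $d$ valuations, counted with multiplicity.

Passing to the parent never lowers the level. If the level is at most $j<h$, then the coordinate that changes is not divisible by $2^{j+1}$, so the step stays inside a dyadic cube of side $2^{j+1}$. Hence a vertex of level $j$ has a subtree of size at most $2^{(j+1)d}$, and this is trivially true for $j=h$. At most $dN^d2^{-j(d-1)}$ vertices have level $j$. Since $d\ge2$, the logarithms of all subtree sizes add up to at most
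\[
 \sum_{j\ge0}dN^d2^{-j(d-1)}\,(j+1)d\log2\le CN^d.
\]

Double all coordinates and add the midpoint of each edge. The resulting tree $\rt$ is an induced subgraph of the grid. Indeed, two vertices whose coordinates are all even are never adjacent, and the only vertices of $\rt$ adjacent to a midpoint are the two ends of its edge.

With root $0$, the product in \eqref{eq:hook} is at most $e^{Cm}$. Moving the root to $v$ changes only the factors on the path from $0$ to $v$, which has at most $2dN$ vertices. The product therefore grows by a factor at most $m^{2dN}\le e^{Cm}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Take the least $N=2^h\ge2$ with $m=2N^d-1>K$. Then $m\le CK$, and we may assume that $n\ge m$. Place the tree $\rt$ of Lemma~\ref{lem:lattice} in $\T$ with grid spacing $\delta=1/(4N)$, and draw a ball of radius $\delta/10$ around each of its vertices. Let $\mathcal E$ be the event that each ball contains exactly one of $X_1,\dots,X_m$. Then
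\[
 \p(\mathcal E)=m!\,\big(\omega(40N)^{-d}\big)^m\ge e^{-Cm}.
\]
On $\mathcal E$ we identify the first $m$ points with the vertices of $\rt$. Points adjacent in $\rt$ are at distance at most $1.2\,\delta$. All other pairs are at distance at least $(\sqrt2-0.2)\delta>1.2\,\delta$.

In a connected ordering, each point after the first has exactly one earlier neighbor in $\rt$, which is therefore its nearest earlier point. So all connected orderings produce the same embedded tree $T_m$. The parents of later points depend on the first $m$ points only through their unordered set.

Condition on this set, with $\mathcal E$ occurring, on $X_{m+1},\dots,X_n$, and on the randomness of the estimator. The order of the first $m$ points is then uniform. All connected orderings lead to the same observation, and hence to the same output. Since $m>K$, the output omits one of the first $m$ points, say $v$. By Lemma~\ref{lem:lattice}, the order is connected and starts at $v$ with conditional probability at least $e^{-Cm}$. The estimator thus misses the root with probability at least $\p(\mathcal E)e^{-Cm}\ge e^{-CK}$.
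\end{proof}

\appendix

\section{Isolated arrivals and long edges}\label{sec:appendix}

\begin{proof}[Proof of Lemma \ref{lem:isolated}]
Let $Q_t$ be the section of $Q$ at time $t$, and let $N_t$ count the isolated points in $Q$ up to time $t$. The compensator of $N_t$ is
\[
 \Lambda_t=\int_0^t\mu\Big(Q_s\setminus\bigcup_{(z,t_z)\in\Pi:\ t_z<s}B(z,\rho(s))\Big)\,\md s.
\]
It is continuous and bounded by $|Q|$, so $e^{\Lambda_t}\Ind{N_t=0}$ is a bounded martingale with mean $1$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
 \p(N_\infty=0)\le\big(\E e^{-\Lambda_\infty}\big)^{1/2}.
\end{equation}

Put $g_s(z)=\mu(Q_s\cap B(z,\rho(s)))$ and $f(z,t)=\int_t^\infty g_s(z)\,\md s$. A union bound gives $\Lambda_\infty\ge|Q|-\sum_{(z,t)\in\Pi}f(z,t)$. Since $g_s\le1/(3s)$,
\[
 e^{f(z,t)}-1=\int_t^\infty g_s(z)\exp\Big(\int_t^sg_{s'}(z)\,\md s'\Big)\,\md s\le\int_t^\infty g_s(z)\,(s/t)^{1/3}\,\md s.
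\]
Now $\int g_s\,\md\mu=\mu(Q_s)/(3s)$ and $\int_0^s(s/t)^{1/3}\,\md t=3s/2$. Therefore $\iint(e^f-1)\le|Q|/2$. The exponential formula $\E\exp(\sum_\Pi f)=\exp(\iint(e^f-1))$ for Poisson processes gives $\E e^{-\Lambda_\infty}\le e^{-|Q|/2}$. Insert this into \eqref{eq:CS}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:long}]
We use a space-time version of the packing argument for long edges in \cite{BMMS}. Let $U$ be the volume of the union. For $\alpha\ge M$, let $n_\alpha$ be the number of points with $a_y\ge\alpha$. For each such point define $r'_y\le r_y$ by $\omega t_y(r'_y)^d=\alpha$.

The cylinders $B(y,r'_y/4)\times(t_y/2,t_y)$ are disjoint. Indeed, if two of them overlap in time, say $t_w<t_y<2t_w$, then $r'_w\le2r'_y$ and $|y-w|\ge r'_y>(r'_y+r'_w)/4$. Each cylinder has volume at least $c\alpha$, because $\mu(B(y,r))\ge cr^d$ for $r\le\sqrt d$. Hence $n_\alpha\le U/(c\alpha)$, and
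\[
 \sum_y\sqrt{a_y}=\sqrt M\,n_M+\int_M^\infty\frac{n_\alpha}{2\sqrt\alpha}\,\md\alpha\le\frac{2U}{c\sqrt M}.
\]
This is at most $U$ once $M\ge4/c^2$.
\end{proof}

\end{document}
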